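\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim*}{Claim}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\IMH}{\mathsf{IMH}}
\newcommand{\SIMH}{\mathsf{SIMH}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pp}{\mathbf{p}}

\title[Recognizable functions and the inner model hypothesis]{Recognizable functions and the strong inner model hypothesis: Absoluteness beyond a strong cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

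\begin{document}

\maketitle

\begin{abstract}
We call a function \emph{recognizable modulo clubs} if it solves a $\Sigma_1$ condition with cardinal parameters and agrees on a club with every other solution. If no inner model has a Woodin cardinal, the core model yields such a function at $\aleph_{\omega+1}$. We apply this to Friedman's strong inner model hypothesis $\SIMH$, from which Friedman, Welch and Woodin had obtained an inner model with a strong cardinal.
\begin{itemize}
\item $\SIMH$ implies that there is an inner model with a Woodin cardinal. This already follows from $\Sigma_1$ absoluteness for distributive forcing, with the cardinals up to $\aleph_{\omega+1}$ as the only parameter.
\item For the version of $\SIMH$ in which all models satisfy $\GCH$, this bound is optimal up to one inaccessible cardinal.
\end{itemize}
The consistency of the unrestricted $\SIMH$ remains open.
\end{abstract}

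\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Maximality principles assert that what can happen in a larger universe has already happened in the given one. Friedman's \emph{inner model hypothesis} $\IMH$ \cite{Fr06} is of this kind: a sentence which holds in an inner model of an outer model also holds in an inner model. The \emph{strong inner model hypothesis} $\SIMH$ allows absolutely definable parameters, provided that the outer model preserves the cardinals up to their size. Much of its interest comes from the fact that it refutes the continuum hypothesis.

Friedman, Welch and Woodin \cite{FWW} proved that $\IMH$ is consistent relative to a Woodin cardinal with an inaccessible above it, and that $\SIMH$ yields an inner model with a strong cardinal. To our knowledge, this has remained the best lower bound. They left open whether $\SIMH$ is consistent. They also left open whether the lower bound can be raised to a Woodin cardinal, which they expected once core model theory reached that level. We settle the second problem.

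The core model $K$ below a Woodin cardinal has since been constructed in $\ZFC$ by Jensen and Steel \cite{JS}, but an obstacle remains. The idea in \cite{FWW} is to force, for each $n$, a club of points at which a square sequence of the core model has order type above the $n$-th of a sequence of cardinals. These clubs cannot coexist. However, $\SIMH$ only returns each club in some inner model, which has its own core model and its own square sequence. When these core models are compared, overlapping extenders can send small ordinals very far. Thus a large order type in one model carries no evident information about another.

Our way around this can be phrased with a variant of the notion of recognizability of Carl, Schlicht and Welch \cite{CSW}. A set of ordinals is recognizable if it is the only solution of a $\Sigma_1$ condition with ordinal parameters. They show that certain initial segments of $M_1$ are recognizable, by comparing them with an arbitrary premouse of the same height that passes a $\Pi^1_2$ test for iterability. In our setting such a comparison need not be trivial, so we do not recognize the premouse itself. Instead we find a quantity that comparison cannot change: the \emph{true cofinality of the cardinal successor} of an order type in the square sequence. This gives a function that is recognizable modulo clubs, and weak covering allows us to raise its values by forcing.

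Our main result is the following theorem of $\ZFC$. Let $\pp=\langle\aleph_\xi\mid\xi\leq\omega+1\rangle$.

\begin{thm}\label{main}
Suppose that there is no inner model with a Woodin cardinal. Then there is a $\Sigma_1$-formula $\varphi$ such that $\varphi(\pp)$ is false, but is forced by a partial order of size at most $2^{\aleph_\omega}$ which adds no $\aleph_\omega$-sequences of ordinals.
\end{thm}

It follows that $\SIMH$ implies the existence of an inner model with a Woodin cardinal. The forcing preserves $\GCH$, so the same holds for the restriction of $\SIMH$ to models of $\GCH$. The consistency proof of \cite{FWW} applies to this restriction. Its strength is therefore determined up to one inaccessible cardinal, and no argument that stays within models of $\GCH$ can reach two Woodin cardinals.

Section 2 collects the definitions, a forcing lemma and the facts about premice that we use. Section 3 constructs the recognizable function. In Section 4 we deduce Theorem \ref{main} and the bounds on consistency strength.

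\section{Definitions and background}

Throughout, $\lambda=\aleph_\omega$, $\kappa=\aleph_{\omega+1}$ and $S=\{\alpha<\kappa\mid\cof(\alpha)=\omega_1\}$. Cardinalities and cofinalities without a superscript are computed in $V$.

\subsection{Inner model hypotheses}

A \emph{universe} is a countable transitive model of $\ZFC$. An \emph{outer model} of a universe $M$ is a universe $W\supseteq M$ with the same ordinals. Inner models are models of $\ZFC$ and are definable with parameters. For a set $p$, let $\|p\|$ be the size of its transitive closure.

\begin{definition}[see \cite{Fr06,FWW}]
Suppose that $M$ is a universe and $p\in M$.
\begin{enumerate}[label=(\roman*)]
\item An outer model of $M$ \emph{respects} $p$ if it has the same cardinals $\leq\|p\|^M$ as $M$.
\item $p$ is \emph{absolute} if some formula without parameters defines $p$ in all outer models which respect $p$.
\item $M$ satisfies $\SIMH$ if the following holds for all absolute $p$ and all formulas $\sigma$. If $\sigma(p)$ holds in an inner model of an outer model which respects $p$, then $\sigma(p)$ holds in an inner model of $M$.
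\item $M$ satisfies $\SIMH_{\GCH}$ if $M\models\GCH$ and (iii) holds for outer models of $M$ that satisfy $\GCH$.
\end{enumerate}
\end{definition}

The sequence $\pp$ is absolute, and $\|\pp\|=\kappa$.

\subsection{Recognizability modulo clubs}

\begin{definition}
A function $f$ with domain $S$ is \emph{recognizable modulo clubs} if there is a $\Sigma_1$-formula $\psi$ such that
\begin{enumerate}[label=(\roman*)]
\item $\psi(f,\pp)$ holds, and
\item if $\psi(g,\pp)$ holds, then $g$ is a function on $S$ and there is a club $D\subseteq\kappa$ with $g\restriction(D\cap S)=f\restriction(D\cap S)$.
\end{enumerate}
\end{definition}

Note that the cofinality function on the limit ordinals below $\kappa$ is $\Sigma_1$ in $\pp$, since $\cof(\beta)=\omega_k$ if and only if there is an increasing cofinal map from $\omega_k$ to $\beta$.

A \emph{$\square_\nu$-sequence} is a sequence $\langle C_\alpha\rangle$, indexed by the limit ordinals below $\nu^+$, such that $C_\alpha$ is club in $\alpha$, $\otp(C_\alpha)\leq\nu$, and $C_\beta=C_\alpha\cap\beta$ for all limit points $\beta<\alpha$ of $C_\alpha$. The next lemma is the forcing step of \cite{FWW}. We include a proof, since $\lambda$ need not be a strong limit.

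\begin{lemma}\label{club}
Suppose that $\vec C$ is a $\square_\lambda$-sequence, $n<\omega$ and $X=\{\alpha\mid\otp(C_\alpha)\geq\omega_n\}$. Let $\PP$ be the set of nonempty closed bounded subsets of $\kappa$ that are contained in $X$, ordered by end extension. Then $\PP$ adds a club subset of $X$ and no $\lambda$-sequences of ordinals.
\end{lemma}

\begin{proof}
The set $X$ is unbounded, so $\PP$ adds a club. Since $\lambda$ is singular, it suffices to show for each $m$ that any $\omega_m$ dense open sets $D_i$ have a common element below a given condition $q$.

Fix a large regular $\chi$ and a well-order $\lhd$ of $H_\chi$. Let $\langle Y_\xi\mid\xi<\kappa\rangle$ be a continuous chain of elementary submodels of $(H_\chi,\in,\lhd)$ of size $\lambda$, with $\langle Y_\eta\mid\eta\leq\xi\rangle\in Y_{\xi+1}$ for all $\xi$. We assume that $\lambda\subseteq Y_0$ and that $Y_0$ contains $\PP$, $q$, $\vec C$ and $\langle D_i\mid i<\omega_m\rangle$. The set $E=\{\gamma\mid Y_\gamma\cap\kappa=\gamma\}$ is club.

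Choose a limit point $\delta$ of $E$ of cofinality greater than $\omega_m$ and $\omega_n$. Let $\langle\gamma_i\mid i\leq\omega_m\rangle$ list, in increasing order, the first $\omega_m+1$ elements $\gamma\in E$ which are limit points of $C_\delta$ and satisfy $\otp(C_\delta\cap\gamma)\geq\omega_n$. This sequence is continuous, and $\gamma_i\in X$ by coherence. Moreover, $\langle\gamma_j\mid j\leq i\rangle$ is definable from $\gamma_0$, $C_{\gamma_i}$ and $E\cap(\gamma_i+1)$, so it belongs to $Y_{\gamma_{i+1}}$.

Let $q_0=q\cup\{\gamma_0\}$. Given $q_i$, let $r_i$ be its $\lhd$-least extension in $D_i$ and let $q_{i+1}=r_i\cup\{\gamma_{i+1}\}$. At limits, let $q_i=\bigcup_{j<i}q_j\cup\{\gamma_i\}$. The construction up to $r_i$ can be carried out in $Y_{\gamma_{i+1}}$, so $\max(r_i)<\gamma_{i+1}$. By induction, each $q_i$ is a condition with maximum $\gamma_i$. Then $q_{\omega_m}$ is as required.
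\end{proof}

\subsection{Premice}

We use the premice of \cite{MS,St10}. We write $M|\alpha$ for the initial segment of $M$ of height $\alpha$. An ordinal is \emph{measurable} in $M$ if it is the critical point of a total extender on the sequence of $M$. All iteration trees are normal and $0$-maximal.

Suppose that $N$ is a passive premouse satisfying $\ZFC^-$. Then the iteration maps along branches without drops are fully elementary. They are continuous at all ordinals whose $N$-cofinality is not measurable in $N$.

We say that $N$ \emph{satisfies condensation} if the following first-order statement holds in $N$. Suppose that $M$ is a passive proper initial segment, $H$ is transitive, $\pi\colon H\to M$ is elementary and $\alpha=\crit(\pi)=\rho_\omega(H)$. Then either $H$ is a proper initial segment of $M$, or there is an extender $E$ with index $\alpha$ on the sequence of $M$ and $H$ is a proper initial segment of $\Ult_0(M,E)$.

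\begin{thm}\label{K}
Suppose that there is no inner model with a Woodin cardinal. Then the core model $K$ is an iterable proper class premouse satisfying $\ZFC+\GCH$, with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item (Weak covering \cite[Theorem 1.1]{JS}) If $\tau\geq\omega_2$ is a successor cardinal of $K$, then $\cof(\tau)\geq|\tau|$.
\item (\cite{SZ01,SZ04}) In $K$, $\square_\nu$ holds for all infinite cardinals $\nu$.
\item (\cite[Theorem 5.1]{St10}) $K$ satisfies condensation.
\end{enumerate}
\end{thm}

Under this hypothesis $K$ has no Woodin cardinals. It is also \emph{$1$-small}, i.e.\ no active level has a Woodin cardinal below the critical point of its last extender.

We next recall the test for iterability. It is a form of Steel's $\Pi^1_2$-iterability \cite{St95}, as used in \cite[Section 4]{CSW}. A premouse is \emph{properly small} if it is $1$-small, has a largest cardinal and has no Woodin cardinals. Suppose that $T$ is a tree of limit length on such a premouse, with common part $M(T)$ of height $\delta(T)$. Let $Q(T)$ be the least level of $L(M(T))$ over which a failure of the Woodinness of $\delta(T)$ is definable, if there is one. A cofinal branch $b$ is \emph{guided} if $Q(T)$ is an initial segment of the well-founded part of its direct limit model. By the uniqueness theorem for branches, $T$ has at most one guided branch, and every well-founded cofinal branch is guided (see \cite[Sections 2 and 6]{St96} and \cite[Section 6]{St10}).

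A countable properly small premouse is \emph{bad} if it has a countable putative iteration tree $T$, all of whose chosen branches are guided, such that one of the following holds.
\begin{itemize}
\item $T$ has an ill-founded last model.
\item $T$ has limit length, $Q(T)$ exists, and $T$ has no guided branch.
\end{itemize}
Badness is a $\Sigma^1_2$ property of codes. A properly small premouse $N$ \emph{passes the test} if no bad premouse embeds elementarily into $N$.

\begin{lemma}\label{test}
Suppose that $N$ is properly small.
\begin{enumerate}[label=(\arabic*)]
\item The statement that $N$ passes the test is $\Sigma_1$ in $N$ and $\omega_1$.
\item If there is no inner model with a Woodin cardinal, then $N$ passes the test if and only if it is iterable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), consider the tree that searches for a code for a countable premouse, an elementary embedding of this premouse into $N$, and a branch through the Shoenfield tree on $\omega_1$ which witnesses its badness. This tree is $\Delta_1$ in $N$ and $\omega_1$. It has a rank function if and only if $N$ passes the test.

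For (2), first suppose that $N$ is iterable. Then so is every countable premouse that embeds into $N$. Its strategy chooses the unique guided branch, so it is not bad.

Conversely, suppose that $N$ passes the test. We iterate $N$ by choosing guided branches. An ill-founded model would reflect to a countable elementary substructure, so none occurs. Suppose that the tree $T$ built so far has limit length. Then $Q(T)$ exists by the hypothesis. Let $\pi\colon H\to H_\chi$ be elementary, where $H$ is countable and transitive, $\chi$ is large and $\pi(\bar T)=T$. Then $\bar T$ has a guided branch $b$. By $\Sigma^1_1$ absoluteness and uniqueness, $b$ lies in every extension of $H$ by the collapse of $\bar T$ and $Q(\bar T)$. Hence $b\in H$ by homogeneity, and $\pi(b)$ is a guided branch of $T$.
\end{proof}

\section{A recognizable function}

Throughout this section we assume that there is no inner model with a Woodin cardinal.

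\subsection{Candidates}

We first describe the premice that a $\Sigma_1$ condition will accept in place of the core model.

\begin{definition}
A \emph{candidate} is a passive, properly small premouse $N\models\ZFC^-$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\kappa$ is the largest cardinal of $N$ and $\kappa=(\lambda^+)^N$.
\item $N$ satisfies $\square_\lambda$ and condensation.
\item $\cof^N(\lambda)$ is either $\lambda$ or not measurable in $N$.
\item $N$ passes the test.
\end{enumerate}
We write $\vec C^N$ for the least $\square_\lambda$-sequence in the canonical well-order of $N$.
\end{definition}

By Lemma \ref{test}, candidates are iterable and being a candidate is $\Sigma_1$ in $\pp$. Condition (c) will ensure that comparison does not move $\kappa$. To meet it, we may have to replace $K$ by an ultrapower.

\begin{lemma}\label{exists}
There are a candidate $N$ and some $n_0<\omega$ such that $\cof(\tau)\geq|\tau|$ for all successor cardinals $\tau\geq\omega_{n_0}$ of $N$.
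\end{lemma}

\begin{proof}
Let $\mu=\cof^K(\lambda)$. If $\mu=\lambda$ or $\mu$ is not measurable in $K$, let $W=K$ and $n_0=2$.

Otherwise, let $U$ be the measure of order $0$ on $\mu$ on the sequence of $K$, and let $j\colon K\to W$ be its ultrapower map. In $K$, the model $W$ is closed under $\mu$-sequences. Hence $\cof^W(\lambda)=\mu$, and $\mu$ is not measurable in $W$. Since $j(\mu)<\lambda$, we can fix $n_0\geq2$ with $j(\mu)<\omega_{n_0}$.

\begin{claim*}
In both cases, $\cof(\tau)\geq|\tau|$ for all successor cardinals $\tau\geq\omega_{n_0}$ of $W$.
\end{claim*}

\begin{proof}
If $W=K$, this is weak covering. In the other case we compute in $K$. Write $\tau=[g]_U$, where the values of $g$ are successor cardinals above $\mu$. Let $\xi$ be least such that $g\leq\xi$ almost everywhere.

If $g=\xi$ almost everywhere, then $\tau=j(\xi)=\sup j[\xi]$ has cofinality $\xi$ and size $\xi^\mu=\xi$.

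Otherwise $\xi>\mu$ is a singular cardinal. Any fewer than $\xi$ functions below $g$ are bounded below $g$ modulo $U$, by their pointwise supremum. So $\tau$ has cofinality at least $\xi$, and hence at least $\xi^+$. Its size is at most $\xi^\mu=\xi^+$.

Thus $\cof^K(\tau)=|\tau|^K$ is always a successor cardinal of $K$. Weak covering for this cardinal gives $\cof(\tau)\geq|\tau|$ in $V$.
\end{proof}

Since $\lambda$ is singular, the claim implies that $(\lambda^+)^W=\kappa$. The model $W$ is iterable and elementarily equivalent to $K$. By Theorem \ref{K} and Lemma \ref{test}, $N=W|(\kappa^+)^W$ is a candidate.
\end{proof}

\subsection{Comparing candidates}

The next lemma is a version of the familiar fact that a mouse which computes a successor cardinal correctly cannot be out-iterated below it (compare \cite{SS}).

\begin{lemma}\label{comparison}
Suppose that $N$ and $N'$ are candidates. Then there are iteration maps $i\colon N\to R$ and $i'\colon N'\to R'$, along branches without drops, such that $i(\kappa)=i'(\kappa)=\kappa$ and $R|\kappa=R'|\kappa$.
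\end{lemma}

\begin{proof}
We coiterate $N$ and $N'$ by least disagreement, for as long as there is a disagreement below $\kappa$. Thus all extenders used have index below $\kappa$. Let $M_\alpha$ and $M'_\alpha$ be the models of the padded trees, and let $i_{\alpha\beta}$ and $i'_{\alpha\beta}$ be the maps. We state the first claim for $N$; it holds equally for $N'$.

\begin{claim*}
Suppose that $\alpha<\kappa$. If the branch to $\alpha$ drops, then $|M_\alpha|\leq\lambda$. Otherwise $i_{0\alpha}(\lambda)<\kappa$ and $i_{0\alpha}(\kappa)=\kappa$.
\end{claim*}

\begin{proof}
We argue by induction on $\alpha$. A first drop leads to a level of height below $\kappa$, and fewer than $\kappa$ ultrapowers by extenders of size at most $\lambda$ keep the size at most $\lambda$.

Suppose that there is no drop. It suffices to show that $i_{0\alpha}(\lambda)<\kappa$. Indeed, $i_{0\alpha}(\kappa)\geq\kappa$ is the successor of this ordinal in $M_\alpha$, and $\kappa$ is a cardinal.

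The limit case follows from the regularity of $\kappa$. For the successor case, suppose that $E$ is applied to $M_\beta$. Let $\nu=i_{0\beta}(\lambda)$ and $\mu=\crit(E)$. Since $E$ is total on $M_\beta$ and its index is below $\kappa=(\nu^+)^{M_\beta}$, we have $\mu<\nu$. By (c), the ultrapower map $i_E$ is continuous at $\nu$. For $\gamma<\nu$, there are fewer than $\nu$ functions from $[\mu]^{<\omega}$ to $\gamma$ in $M_\beta$, since $\nu$ is a limit cardinal there. Hence $|i_E(\gamma)|\leq\lambda$, and so $i_E(\nu)<\kappa$.
\end{proof}

\begin{claim*}
The coiteration stops before $\kappa$.
\end{claim*}

\begin{proof}
Otherwise, let $b$ and $b'$ be the branches chosen at stage $\kappa$. The indices of the extenders used are cofinal in $\kappa$. So $M_\kappa$ and $M'_\kappa$ agree below $\kappa$, and both have cofinally many cardinals below $\kappa$.

If $b$ does not drop, it follows that $i_{0\kappa}(\lambda)\geq\kappa$, while $i_{0\alpha}(\lambda)<\kappa$ for all $\alpha<\kappa$ in $b$. If $b$ drops, then the models on a tail of $b$ have size at most $\lambda$, while their direct limit has height at least $\kappa$. In either case, the pressing down argument of the comparison lemma gives a club $C\subseteq b$ such that
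\[
\crit(i_{\alpha\kappa})=\alpha\quad\text{and}\quad i_{\alpha\kappa}(\alpha)=\kappa
\]
for all $\alpha\in C$. For $\alpha\in C$, the next extender on $b$ measures $P(\alpha)\cap M_\alpha$ and has index below $\kappa$. So this set has size at most $\lambda$. We choose $C$ so that the same statements hold for $b'$.

Let $Y\prec H_\chi$ contain these objects, where $\chi$ is large, $\lambda\subseteq Y$ and $\alpha=Y\cap\kappa<\kappa$. Then $\alpha$ is a limit point of $C$. Suppose that $A\in P(\alpha)\cap M_\alpha=P(\alpha)\cap M'_\alpha$. Then $A=i_{\beta\alpha}(A_0)$ for some $\beta\in C\cap\alpha$ and some $A_0\in P(\beta)\cap M_\beta\subseteq Y$. Hence $i_{\alpha\kappa}(A)=i_{\beta\kappa}(A_0)$ lies in $Y$, and its intersection with $\alpha$ is $A$. The same is true of $i'_{\alpha\kappa}(A)$. By the elementarity of $Y$, we have $i_{\alpha\kappa}(A)=i'_{\alpha\kappa}(A)$.

Thus the next extenders on $b$ and $b'$ are compatible. This cannot happen in a coiteration, by the proof of \cite[Theorem 3.11]{St10}.
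\end{proof}

Let $R$ and $R'$ be the last models. Suppose that a main branch drops. Then its last model has height below $\kappa$, so one of $R$ and $R'$ is an initial segment of the other. A last model above a drop is unsound, so it is not a proper initial segment of the other model. Hence $R=R'$ and both main branches drop. This is again excluded by the proof of \cite[Theorem 3.11]{St10}. So there are no drops, and the first claim gives the remaining statements.
\end{proof}

The models $R$ and $R'$ may differ above $\kappa$. The next lemma shows that this does not affect their square sequences. Its proof is the condensation argument for stacking mice in \cite[Section 3]{JSSS}.

\begin{lemma}\label{square}
In the situation of Lemma \ref{comparison}, $i(\vec C^N)=i'(\vec C^{N'})$.
\end{lemma}

\begin{proof}
Let $Q=R|\kappa=R'|\kappa$. Its largest cardinal is $\nu=i(\lambda)=i'(\lambda)$. Since $\kappa$ is the largest cardinal of $R$, there is a passive proper initial segment $M$ of $R$ with $\rho_\omega(M)=\kappa$ and $i(\vec C^N)\in M$. Choose $M'$ for $R'$ in the same way.

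It suffices to show that one of $M$ and $M'$ is an initial segment of the other. Then both sequences are the least $\square_\nu$-sequence of the longer one.

Let $Y\prec H_\chi$ contain $M$ and $M'$, where $\chi$ is large and $\alpha=Y\cap\kappa<\kappa$. Let $H$ and $H'$ be the transitive collapses of $Y\cap M$ and $Y\cap M'$. By soundness, $Y\cap M$ is the set of elements definable in $M$ from ordinals below $\alpha$. So $H$ and the uncollapsing map belong to $R$. This map has critical point $\alpha=\rho_\omega(H)$. The same holds for $H'$ and $R'$, and both $R$ and $R'$ satisfy condensation.

If $Q$ has no extender with index $\alpha$, then $H$ and $H'$ are initial segments of $Q$.

Suppose that $Q$ has an extender $E$ with index $\alpha$. Since $\alpha$ is a cardinal of $H$ and $H'$, the second alternative of condensation holds for both. We have $\crit(E)<\nu$, since $\alpha=(\nu^+)^H$. The ultrapowers of $M$ and $M'$ by $E$ both begin with $\Ult_0(Q,E)$, since $\kappa$ is regular. As $H$ and $H'$ project to $\alpha$, they are initial segments of $\Ult_0(Q,E)$.

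In both cases, one of $H$ and $H'$ is an initial segment of the other. By the elementarity of $Y$, the same holds for $M$ and $M'$.
\end{proof}

\subsection{Cofinalities of successor cardinals}

We now isolate the quantity that comparison preserves. It is essential that the following lemma does not require $i$ to be continuous at $\xi$, and that it places no restriction on the extenders in the tree.

\begin{lemma}\label{cofinality}
Suppose that $N$ is a candidate and $i\colon N\to R$ is an iteration map along a branch without drops. Suppose that $\xi<\lambda$ is a limit ordinal and $\zeta=\sup i[\xi]$. Then
\[
\cof\big((\zeta^+)^R\big)=\cof\big((\xi^+)^N\big).
\]
\end{lemma}

\begin{proof}
Let $R=M_\theta$. For $\beta$ on the branch to $\theta$, let $\zeta_\beta=\sup i_{0\beta}[\xi]$. Let $\eta$ be least on this branch such that $i_{\eta\theta}$ is the identity below $\zeta_\eta$. Then $\zeta=\zeta_\eta$, and $M_\eta$ and $R$ have the same subsets of $\zeta$. So they compute $\zeta^+$ in the same way. Let $k=i_{0\eta}$.

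\begin{claim*}
Every element of $M_\eta$ has the form $k(f)(a)$ for some $f\in N$ and $a\in[\zeta]^{<\omega}$.
\end{claim*}

\begin{proof}
Suppose that $E$ is used on the branch to $\eta$ and is applied to $M_\beta$. By the minimality of $\eta$, there is some $\gamma<\xi$ with $\crit(E)\leq i_{0\beta}(\gamma)$. The generators of $E$ lie below the image of $\crit(E)$ in the ultrapower. Hence their images in $M_\eta$ lie below $k(\gamma)<\zeta$. The claim follows, since $M_\eta$ is generated by the range of $k$ and these images.
\end{proof}

For limit ordinals $\gamma$ with $\xi\leq\gamma<(\xi^+)^N$, let $s(\gamma)$ be the supremum of the order types of all well-orders of $\zeta$ that have the form $k(f)(a)$, where $f\in N|\gamma$ and $a\in[\zeta]^{<\omega}$. The function $s$ is weakly increasing.

We first show that $s(\gamma)<(\zeta^+)^{M_\eta}$. Fix a surjection $e\colon\xi\to N|\gamma$ in $N$. Since $k[\xi]\subseteq\zeta$, each of the well-orders in question has the form $k(e)(\beta)(a)$ for some $\beta<\zeta$ and $a\in[\zeta]^{<\omega}$. The objects of this form make up a set of size at most $|\zeta|$ in $M_\eta$. This gives the bound.

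We next show that $s$ is cofinal in $(\zeta^+)^{M_\eta}$. By the claim, every well-order of $\zeta$ in $M_\eta$ has the form $k(f)(a)$ with $a\in[\zeta]^{<\omega}$. Since $\zeta\leq k(\xi)$, we can assume that $f\colon[\xi]^{<\omega}\to P(\xi\times\xi)$. Then $f\in N|(\xi^+)^N$ by acceptability.

Thus $s$ is a weakly increasing cofinal map from a cofinal subset of $(\xi^+)^N$ into $(\zeta^+)^R$. So these ordinals have the same cofinality.
\end{proof}

Suppose that $N$ is a candidate and $\alpha\in S$. Then $\otp(C^N_\alpha)$ is at most $\lambda$ and has cofinality $\omega_1$, so it is less than $\lambda$. Its successor in $N$ is also less than $\lambda$.

\begin{definition}
For a candidate $N$, we define $c_N\colon S\to\{\omega_k\mid k<\omega\}$ by
\[
c_N(\alpha)=\cof\big((\otp(C^N_\alpha)^+)^N\big).
\]
\end{definition}

\begin{thm}\label{recognizable}
If $N$ and $N'$ are candidates, then $c_N$ and $c_{N'}$ agree on the intersection of $S$ with a club. In particular, $c_N$ is recognizable modulo clubs.
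\end{thm}

\begin{proof}
Let $i\colon N\to R$ and $i'\colon N'\to R'$ be as in Lemma \ref{comparison}. By Lemma \ref{square}, we can let $\vec B=i(\vec C^N)=i'(\vec C^{N'})$. Since $i$ and $i'$ fix $\kappa$, the ordinals below $\kappa$ that are closed under both maps form a club. Suppose that $\alpha\in S$ is in this club.

Let $\xi=\otp(C^N_\alpha)$. The set $i[C^N_\alpha]$ is cofinal in $\alpha$ and is contained in $i(C^N_\alpha)=B_{i(\alpha)}$. So either $\alpha=i(\alpha)$, or $\alpha$ is a limit point of $B_{i(\alpha)}$. In both cases $B_\alpha=i(C^N_\alpha)\cap\alpha$. For $\gamma<\xi$, the map $i$ sends the $\gamma$-th element of $C^N_\alpha$ to the $i(\gamma)$-th element of $B_\alpha$. Therefore $\otp(B_\alpha)=\sup i[\xi]$. By Lemma \ref{cofinality},
\[
c_N(\alpha)=\cof\big((\otp(B_\alpha)^+)^R\big).
\]
The same computation applies to $N'$ and $R'$. The two successor cardinals lie below $\kappa$, where $R$ and $R'$ agree. Hence $c_N(\alpha)=c_{N'}(\alpha)$.

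For the last statement, let $\psi(g,\pp)$ say that $g=c_{N'}$ for some candidate $N'$. This is $\Sigma_1$, since both the class of candidates and the cofinality function below $\kappa$ are $\Sigma_1$ in $\pp$.
\end{proof}

\section{Absoluteness and Woodin cardinals}

\subsection{The lower bound}

A $\Sigma_1$ formula can now refer to the values of $c_N$ on a club, and it cannot be satisfied by passing to a different premouse.

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ and $n_0$ be as in Lemma \ref{exists}. By Theorem \ref{recognizable}, there is a $\Sigma_1$-formula $\psi$ which recognizes $c_N$ modulo clubs. The set $S$ is stationary and $c_N$ takes only countably many values. So we can fix $n\geq n_0$ such that
\[
S_n=\{\alpha\in S\mid c_N(\alpha)<\omega_n\}
\]
is stationary. Let $\varphi(\pp)$ state that there are a function $g$ and a club $D\subseteq\kappa$ such that $\psi(g,\pp)$ holds and $g(\alpha)\geq\omega_n$ for all $\alpha\in D\cap\mathrm{dom}(g)$. This is a $\Sigma_1$ statement.

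\begin{claim*}
$\varphi(\pp)$ is false.
\end{claim*}

\begin{proof}
Any witness $g$ agrees with $c_N$ on the intersection of $S$ with a club. Then $c_N\geq\omega_n$ on the intersection of $S$ with a smaller club. This contradicts the stationarity of $S_n$.
\end{proof}

Since $(\lambda^+)^N=\kappa$, the sequence $\vec C^N$ is a $\square_\lambda$-sequence in $V$. Let $\PP$ be the forcing given by Lemma \ref{club} for $\vec C^N$ and $n$. It has size at most $\kappa^\lambda=2^\lambda$ and adds no $\lambda$-sequences of ordinals.

\begin{claim*}
$\PP$ forces $\varphi(\pp)$.
\end{claim*}

\begin{proof}
The statement $\psi(c_N,\pp)$ remains true in the extension, since it is $\Sigma_1$. Let $D$ be the generic club and $\alpha\in D\cap S$. Then $\otp(C^N_\alpha)\geq\omega_n$. So its successor $\tau$ in $N$ is at least $\omega_n\geq\omega_{n_0}$. By the choice of $N$, we have $c_N(\alpha)=\cof(\tau)\geq|\tau|\geq\omega_n$ in $V$. Hence $c_N$ and $D$ witness $\varphi(\pp)$.
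\end{proof}

Thus $\varphi$ and $\PP$ are as required.
\end{proof}

\begin{thm}\label{lower}
Every universe that satisfies $\SIMH$ or $\SIMH_{\GCH}$ has an inner model with a Woodin cardinal.
\end{thm}

\begin{proof}
Suppose that $M$ is a counterexample. We apply Theorem \ref{main} in $M$ to obtain $\varphi$ and $\PP$. Let $G$ be $\PP$-generic over $M$. Then $M[G]$ is an outer model which respects the absolute parameter $\pp=\pp^M$ and satisfies $\varphi(\pp)$.

If $\GCH$ holds in $M$, then $\PP$ has size at most $\kappa$ and adds no $\lambda$-sequences. So $\GCH$ holds in $M[G]$ as well.

Under either hypothesis, $\varphi(\pp)$ therefore holds in an inner model of $M$. Since $\varphi$ is $\Sigma_1$, it holds in $M$. This contradicts the choice of $\varphi$.
\end{proof}

\subsection{Outer models with $\GCH$}

We finally show that Theorem \ref{lower} is nearly optimal for $\SIMH_{\GCH}$. The following argument is the consistency proof for $\IMH$ from \cite{FWW}. We only observe that it preserves all absolute parameters when the outer model satisfies $\GCH$. It rests on two results.
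\begin{itemize}
\item (Woodin, see \cite{Ne}) If $\delta$ is a Woodin cardinal, then $\Delta^1_2$-determinacy holds in every $\mathrm{Col}(\omega,\delta)$-generic extension.
\item (Jensen \cite{BJW}, see also \cite[Chapter 4]{Fr00}) Every universe $W\models\GCH$ has an outer model of the form $L_\alpha[y]$, where $y$ is a real, which has the same cardinals as $W$ and in which $W$ is definable from $y$.
\end{itemize}

Note that $\SIMH_{\GCH}$ is obtained from $\Pi^1_1$ statements about a code for the universe by Boolean operations and number quantifiers. It is therefore $\Delta^1_2$, and absolute between transitive models of $\ZFC$ in which the universe is countable.

\begin{thm}\label{upper}
If there is a Woodin cardinal with an inaccessible cardinal above it, then there is a universe which satisfies $\SIMH_{\GCH}$.
\end{thm}

\begin{proof}
By Shoenfield absoluteness, we can work in an extension by the collapse of the Woodin cardinal. There $\Delta^1_2$-determinacy holds and there is an inaccessible cardinal. So every real $y$ lies in a least transitive model $M_y$ of $\ZFC$, which is a countable level of $L[y]$.

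For each sentence $\sigma$, the set $\{y\mid M_y\models\sigma\}$ is $\Delta^1_2$ and invariant under Turing equivalence. Hence it contains a cone or is disjoint from one. So there is a real $x$ such that $M_y\equiv M_x$ for all $y\geq_T x$. We show that $M_x=L_\alpha[x]$ is as required. It satisfies $\GCH$.

Suppose that $p\in M_x$ is absolute, as witnessed by a formula $\vartheta$. Suppose that $W\models\GCH$ is an outer model which respects $p$, and that $\sigma(p)$ holds in an inner model of $W$. Let $L_\alpha[y]$ be given by Jensen's theorem for $W$. We can assume that $x\leq_T y$, and then $M_y=L_\alpha[y]$ by the minimality of $\alpha$.

The model $M_y$ respects $p$, so $\vartheta$ defines $p$ in $M_y$. Moreover, $\sigma(p)$ holds in an inner model of $M_y$, which is defined by some formula $\chi(\cdot,a)$. Thus $M_y$ satisfies the following sentence: for some $a$, the formula $\chi(\cdot,a)$ defines an inner model in which $\sigma$ holds of the set defined by $\vartheta$. This sentence holds in $M_x$ as well. Hence $\sigma(p)$ holds in an inner model of $M_x$.
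\end{proof}

\begin{cor}\label{optimal}
Under the hypothesis of Theorem \ref{upper}, there is a universe satisfying $\SIMH_{\GCH}$ in which some inner model has a Woodin cardinal, but no inner model has a Woodin cardinal with an inaccessible above it.
\end{cor}

\begin{proof}
Let $M$ be a universe of least height that satisfies $\SIMH_{\GCH}$. It has an inner model with a Woodin cardinal by Theorem \ref{lower}.

Suppose that some inner model $W$ of $M$ has a Woodin cardinal with an inaccessible above it. By Theorem \ref{upper} in $W$, there is a universe which is countable in $W$ and satisfies $\SIMH_{\GCH}$ in $W$. By absoluteness, it really satisfies $\SIMH_{\GCH}$. Its height is less than that of $M$, a contradiction.
\end{proof}

\section{Conclusion and questions}

Below a Woodin cardinal, a $\Sigma_1$ condition can recover enough of the core model at $\aleph_{\omega+1}$ to refute $\SIMH$. By Corollary \ref{optimal}, a refutation of $\SIMH$, or a lower bound of two Woodin cardinals, would have to make use of failures of $\GCH$. We have not decided the following problem from \cite{Fr06,FWW}.

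\begin{question}
Is $\SIMH$ consistent relative to large cardinals?
\end{question}

Our argument needs infinitely many cofinalities below the parameter. The failure of the continuum hypothesis already follows from the instance of $\SIMH$ for $\omega_1$ and $\omega_2$.

\begin{question}
Does $\SIMH$ for the parameters $\omega_1$ and $\omega_2$ imply that there is an inner model with a Woodin cardinal?
\end{question}

The inaccessible cardinal in Theorem \ref{upper} only ensures that the models $M_y$ exist.

\begin{question}
Does the existence of a transitive model with a Woodin cardinal suffice to obtain a universe satisfying $\SIMH_{\GCH}$?
\end{question}

\end{document}
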